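# Conductance from Non-perturbative Methods: the Interacting Wire at Finite Temperature and Frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the Kubo formula for a Luttinger liquid with a backscattering impurity and Luttinger parameter $0<g<1/2$. The result holds to all orders in the impurity strength, at any temperature and at every Matsubara frequency. The conductance at the $k$-th frequency is a finite sum of ratios of solutions of a three-term difference equation. The weights and polynomials in this sum depend on $g$ and $k$ only, and we give them in closed form for $k=1,2,3$. The derivation turns the Coulomb gas of the impurity into a transfer matrix, which we diagonalize.

This paper continues the programme of Castro-Alvaredo and Fring [1], who computed the conductance of a wire with impurities directly from its current-current correlation function.

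## 1 Generalities on interacting wires

In [1] the Kubo formula was evaluated for free Fermions at zero mass, temperature and frequency. For an interacting wire the standard model is a Luttinger liquid with one impurity [2], that is, the boundary sine-Gordon model. Two of its regimes are well understood. The DC conductance at temperature $T$ follows from the thermodynamic Bethe ansatz [3] or from a twisted partition function [4, 5, 6]. The frequency dependence at $T=0$ is given by a form factor series [7].

When temperature and frequency are both non-zero, exact results exist, to our knowledge, only at the couplings where the model is equivalent to a free theory. Elsewhere the Matsubara conductance is obtained by Monte Carlo simulation, see [8] for a recent account. Fendley, Lesage and Saleur attempted the computation with Jack polynomials in section 3.2 of [4]. They obtained the lowest order and were stopped by the unknown coefficients for products of these polynomials. Here we obtain all orders.

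We first fix the quantity to be computed. Let $\phi(\tau)$ be the boson at the impurity, with covariance $-2g\ln|2\sin\pi T\tau|+\text{const}$ in the clean wire. The impurity adds $-2v\cos\phi$ to the Hamiltonian, and the current is $\partial_t\phi/2\pi$ in units $e=\hbar=1$. At $\omega_k=2\pi kT$ the Kubo formula reads

$$G(i\omega_k)=\frac{\omega_k}{4\pi^2}\int_0^{1/T}d\tau\,e^{i\omega_k\tau}\langle\phi(\tau)\phi(0)\rangle .\tag{1.1}$$

The expansion in $v$ produces a neutral Coulomb gas on the unit circle. With $\Delta$ the Vandermonde determinant, put

$$[f]_n=\frac{\Gamma(g)^{2n}}{n!^2}\oint\prod_{i=1}^n\frac{dx_i}{2\pi i x_i}\frac{dy_i}{2\pi i y_i}\left|\frac{\Delta(x)\Delta(y)}{\prod_{i,j}(x_i-y_j)}\right|^{2g}f,\qquad \rho_m=\sum_i(x_i^m-y_i^m).\tag{1.2}$$

The $k$-th Fourier mode of the free field has variance $g/k$, so Gaussian integration gives [4]

$$G(i\omega_k)=\frac g{4\pi}\left(1+\frac1Z\sum_{n\ge0}\xi^n\Big[1-\frac{2g}k|\rho_k|^2\Big]_n\right),\qquad Z=\sum_{n\ge0}\xi^n[1]_n .\tag{1.3}$$

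Here $\xi=(v/T)^2(2\pi T/\kappa)^{2g}/\Gamma(g)^2$, and $\kappa$ is the normal ordering scale. For $0<g<1/2$ the integrals converge and both series are entire in $\xi$. We take (1.3) as the definition of the model.

To state the result, define for a polynomial $Q$ and integers $\lambda_1\ge\dots\ge\lambda_n$

$$w(t)=\frac{\Gamma(t+g)}{\Gamma(t+1)},\qquad R_Q(t)=\frac{Q(t+g)\,Q(t+1-g)}{Q(t)\,Q(t+1)},\qquad \ell_j=\lambda_j+g(n-j).\tag{1.4}$$

With $\mu=w^2$ put

$$F_Q(t)=\sum_{n\ge0}\xi^n\sum_{\lambda_n\ge0}\ \prod_{j=1}^n\mu(\ell_j+t)\,R_Q(\ell_j+t).\tag{1.5}$$

Since $w(t)\sim t^{g-1}$, the $n$-th coefficient is $O(C^n/n!^{1-2g})$ for large $\operatorname{Re}t$. Separating the cases $\lambda_n\ge1$ and $\lambda_n=0$ gives

$$F_Q(t)=F_Q(t+1)+\xi\,\mu(t)R_Q(t)\,F_Q(t+g),\qquad F_Q(+\infty)=1,\tag{1.6}$$

which continues $F_Q$ meromorphically. For $Q=1$ one has $F_1(0)=Z$ [4].

**Theorem.** *Let $g\in(0,1/2)$ be irrational and $k\ge1$. There are monic polynomials $Q_\alpha$ of degree at most $k$ and weights $W_\alpha>0$ of sum one, depending on $g$ and $k$ only, such that for all $T>0$, all $v$ and every sufficiently large integer $m$*

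$$\boxed{\;G(i\omega_k)=\frac g{4\pi}\left(1+\sum_\alpha W_\alpha\,\frac{F_{Q_\alpha}(-m)}{F_1(0)}\right).\;}\tag{1.7}$$

*The number of terms is at most the number of partitions of $k$ with an odd number of parts. The zeros of the $Q_\alpha$ are the finite limits, as $(q,\sigma)\to(1,0)$, of solutions of the algebraic equations (2.11). The $W_\alpha$ are limits of squared overlaps with the explicit vectors (2.12), as specified in (3.1).*

Thus one algebraic problem per frequency fixes the data, and all dependence on temperature and impurity strength sits in (1.6). Rational $g$ follows by continuity of (1.3). For $k=1,2$ we give a form which holds directly at every $g<1/2$, including the quantum Hall value $g=1/3$.

Several ingredients come from earlier work:

- The Jack expansion of $Z$ is from [4, 5], and its relation to commuting operators is from [6].
- Equations (2.11) were proposed by Litvinov [9], see also [10].
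- For their trigonometric deformation, Feigin, Jimbo, Miwa and Mukhin read them as the vanishing of twisted commutators [11]. They also wrote transfer matrix eigenvalues as sums over partitions [12]. Our (2.13) is a rational counterpart, which we prove directly for the operator arising from (1.2).
- The twist $q$ was used as a homotopy parameter in [13].

The new result is (1.7).

## 2 The impurity system

Throughout this section $g\in(0,1/2)$ is irrational.

### 2.1 The Coulomb gas as a transfer matrix

Let $H_n$ be the space of symmetric Laurent polynomials in $x_1,\dots,x_n$, with the weight $|\Delta|^{2g}/n!$ on the torus. The monic Jack polynomials $P_\lambda$ with parameter $1/g$ and integers $\lambda_1\ge\dots\ge\lambda_n$ form an orthogonal basis. Let $p_m$ be multiplication by $\sum_ix_i^m$, and let $N$ have eigenvalue $\sum_j\ell_j$ on $P_\lambda$. We use three standard facts [14, 4].

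First, the operator $D$ defined by

$$\Delta^gD\Delta^{-g}=\frac12\sum_i\big[(x_i\partial_i)^2+x_i\partial_i\big]+g(1-g)\sum_{i<j}\frac{x_ix_j}{(x_i-x_j)^2}\tag{2.1}$$

has eigenvalue $\frac12\sum_j\ell_j(\ell_j+1)$ on $P_\lambda$. Adding a box to row $j$ raises it by $\ell_j+1$, which we call the content of the box. From (2.1),

$$m\,p_{m+1}=[[D,p_1],p_m].\tag{2.2}$$

Second, the Pieri rule reads

$$p_1P_\lambda=\sum_i\prod_{j<i}\eta(\ell_i+1-\ell_j)\,P_{\lambda+e_i},\qquad\eta(u)=1+\frac{g(1-g)}{u(u-1)}.\tag{2.3}$$

Hence for $m>0$ the operator $p_m$ adds $m$ boxes, and its adjoint $p_{-m}$ removes $m$ boxes.

Third, define

$$K_sP_\lambda=\prod_jw(\ell_j+s)\,P_\lambda.\tag{2.4}$$

Then $K_0$ is the integral operator with kernel $\Gamma(g)^n\prod_{i,j}(1-x_i/y_j)^{-g}$. It annihilates $P_\lambda$ when $\lambda_n<0$.

Now take two independent sets of oscillators $a^{(1)},a^{(2)}$ with $[a_m,a_{-m'}]=m\delta_{mm'}$ and level operators $N_1,N_2$. We introduce two regulators. One is $q\in(0,1]$. The other is a real number $\sigma$, either zero or generic, where generic means $\sigma\notin\mathbb Q+g\mathbb Q$. Define

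$$L_s=\exp\Big(\sqrt g\sum_{m>0}\frac{a_{-m}}m\operatorname{ad}p_m\Big)\exp\Big(-\sqrt g\sum_{m>0}\frac{a_m}m\operatorname{ad}p_{-m}\Big)K_s,$$

$$M_n=\operatorname{Tr}_{H_n}\big(q^NL^{(1)}_0L^{(2)}_\sigma\big),\qquad M=\sum_n\xi^nM_n.\tag{2.5}$$

We need three properties of these operators.

*(i) Convergence.* $M_n$ preserves the level $N_1+N_2$. At fixed level its entries are finite sums of traces of products containing $K_0$, $K_\sigma$ and some $p_{\pm m}$. The latter are bounded and move finitely many boxes, so the factor $K_0$ bounds $\lambda_n$ from below. The traces are therefore dominated by $C\sum_\lambda\prod_j(1+|\ell_j|)^{2g-2}<\infty$. In particular $M_n$ is continuous at $(q,\sigma)=(1,0)$.

*(ii) Hermiticity.* Each $L_s$ is self-adjoint, and $L^{(1)}_0$ commutes with $N-N_1$. Hence

$$M_n^\dagger=\operatorname{Tr}\big(L^{(1)}_0q^NL^{(2)}_\sigma\big)=q^{-N_1}M_nq^{N_1},$$

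so $\hat M_n=q^{-N_1/2}M_nq^{N_1/2}$ is Hermitian.

*(iii) The physical point.* At $(q,\sigma)=(1,0)$, the operation $\operatorname{ad}p_m$ multiplies the first kernel in (2.5) by $\rho_m$ and the second by $-\rho_m$. With $b_m=(a^{(1)}_m-a^{(2)}_m)/\sqrt2$ we obtain

$$M_n=\Big[:\exp\Big(\sqrt{2g}\sum_{m>0}\frac{b_{-m}\rho_m-b_m\rho_{-m}}m\Big):\Big]_n.\tag{2.6}$$

For $|k\rangle=b_{-k}|0\rangle/\sqrt k$, equation (1.3) therefore becomes

$$G(i\omega_k)=\frac g{4\pi}\left(1+\frac{\langle k|M|k\rangle}Z\right).\tag{2.7}$$

### 2.2 Bethe equations from a cyclic trace

Put

$$S(u)=\frac{\eta(u)}{\eta(u+1)}=\frac{(u+1)(u-g)(u+g-1)}{(u-1)(u+g)(u+1-g)},\qquad c(z)=\frac{w(z)}{w(z-1)}=\frac{z+g-1}z.\tag{2.8}$$

We call $z=(z_1,\dots,z_k)\in\mathbb C^k$ *regular* if

- no $z_a$ equals $-\sigma$,
- no $z_a-z_b$ with $a\ne b$ lies in $\{0,\pm1,\pm g,\pm(1-g)\}$,
- no non-empty partial sum $\sum_{a\in I}z_a$ lies in $\mathbb Z+g\mathbb Z_{\ge0}$.

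Let $\mathcal A$ be the algebra generated by $\theta_1,\dots,\theta_k$ with

$$\theta_a^2=0,\qquad\theta_a\theta_b=S(z_a-z_b)\,\theta_b\theta_a.\tag{2.9}$$

We adjoin commuting symbols $D',N',K'_s$ which obey $[D',\theta_a]=z_a\theta_a$, $[N',\theta_a]=\theta_a$ and $K'_s\theta_a=c(z_a+s)\theta_aK'_s$. Put $p_1'=\sum_a\theta_a$ and define $p'_m$ for $m>1$ by (2.2).

This algebra describes a second system of $k$ particles. Take $\lambda'\in\mathbb Z^k$ with widely separated parts and set $z_a=\ell'_a+1$. Consider the span of the $P_{\lambda'+r}$ with all $r_a\ge0$, modulo those with some $r_a\ge2$. On this space the $k$ terms of (2.3) obey (2.9) and give the regular representation of $\mathcal A$.

Such $z$ are Zariski dense. An identity in $H_k$ with coefficients rational in $z$ therefore holds in $\mathcal A$ wherever these coefficients are finite. We refer to this step as *continuation*. It shows, for example, that the $p'_m$ commute.

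Let $\operatorname{top}$ be the linear form on $\mathcal A$ which vanishes below degree $k$ and satisfies

$$\operatorname{top}(\theta_{a_1}\cdots\theta_{a_k})=\prod_{i<j}\zeta(z_{a_j}-z_{a_i}),\qquad\zeta(u)=\frac{(u-1)(u+g)}{u(u+g-1)},\tag{2.10}$$

for distinct $a_i$. This is consistent with (2.9), because $S(u)=\zeta(-u)/\zeta(u)$. For $X\in\mathcal A$ define $\operatorname{tr}(Xq^{N'}K'_0K'_\sigma)=\operatorname{top}X$. Moving one $\theta_a$ around this expression shows that $\operatorname{tr}$ is cyclic with respect to $\mathcal A$ precisely when

$$q\,c(z_a)\,c(z_a+\sigma)=\prod_{b\ne a}S(z_a-z_b),\qquad a=1,\dots,k.\tag{2.11}$$

With $L'_s=\exp\big(\sqrt g\sum_{m>0}a_{-m}\operatorname{ad}p'_m/m\big)K'_s$ we define the level $k$ vector

$$B(z)=\operatorname{tr}\big(q^{N'}L'^{(1)}_0L'^{(2)}_\sigma\big)|0\rangle.\tag{2.12}$$

### 2.3 Eigenvalues

While the regulators are present, we use (1.5) and (1.6) with $\mu(t)=q^tw(t)w(t+\sigma)$. We show that *for every regular solution of (2.11)*

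$$M\,B(z)=F_Q(0)\,B(z),\qquad Q(t)=\prod_a(t-z_a).\tag{2.13}$$

The idea is to merge the two systems into one with $n+k$ particles. In $\operatorname{End}H_n\otimes\mathcal A$ put

$$\mathbf p_m=p_m+p_m',\qquad\mathbf D=D+D'+g(1-g)\sum_{m>0}m\,p_{-m}p_m',$$

$$\mathbf K_s=\exp\Big(-g\sum_{m>0}\frac1m\operatorname{ad}p_{-m}\operatorname{ad}p'_m\Big)K_sK'_s.\tag{2.14}$$

Here $\mathbf D$ is the operator (2.1) in the variables $(x,x')$, expanded in $x_a'/x_i$. Relation (2.2) holds for the bold operators, since the coupling term in $\mathbf D$ commutes with $\mathbf p_1$.

We solve $\mathbf DV=V(D+D')$ recursively in the form $V=1+\sum_{I\neq\emptyset}V_I\theta_I$, where $\theta_I=\prod_{a\in I}\theta_a$ and $V_I$ removes $|I|$ boxes. Each denominator in the recursion is $\sum_{a\in I}z_a$ minus a sum of contents, so it is non-zero by regularity. For fixed $n$ the denominators lie in finitely many cosets of $\mathbb Z$. Hence the $V_I$ are bounded.

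Let $\psi(z)P_\lambda=\prod_j\eta(z-\ell_j)P_\lambda$. We claim that

$$V^{-1}\mathbf p_1V=p_1+\sum_a\psi(z_a)\theta_a,\tag{2.15}$$

$$V^{-1}\mathbf K_sV=K_sK'_s.\tag{2.16}$$

**Proof of (2.15).** Take the parts of $\lambda'$ widely separated and far below $\lambda_n$, and expand

$$\Psi=\prod_{i,a}(1-x'_a/x_i)^g\,P_{(\lambda,\lambda')}(x,x')$$

by degree in $x'$. Its lowest term is $P_\lambda(x)P_{\lambda'}(x')$. In the merged system the first $n$ values $\ell_j$ are raised by $gk$. Since the total degree is conserved, we may absorb this shift by setting $z_a=\ell'_a+1-gk$. Then $\Psi$ is an eigenfunction of $\mathbf D$.

No denominator vanishes up to order $k$, because $\lambda'$ lies far below $\lambda$. So in the quotient space of section 2.2, $\Psi$ equals $V(P_\lambda\otimes P_{\lambda'})$. The same holds after one box is added to $(\lambda,\lambda')$. The Pieri rule in $n+k$ variables is now exactly (2.15), and continuation extends it to all regular $z$.

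**Proof of (2.16).** For $r$ particles, $[D,K_0]=0$ says that

$$\mathcal K_r(x;y)=\Delta(x)^g\Delta(y)^g\prod_jy_j^g\prod_{i,j}(y_j-x_i)^{-g}$$

is annihilated by the operator (2.1) in $x$ minus its transpose in $y$. After division by $\mathcal K_r$ this is an identity between rational functions, so it may be expanded in any region. For small $x',y'$ we have, up to a constant phase,

$$\mathcal K_{n+k}(x,x';y,y')=\mathcal K_n(x;y)\,\mathcal K_k(x';y')\prod_{i,a}\left[\frac{(1-x_a'/x_i)(1-y_a'/y_i)}{(1-x_a'/y_i)(1-y_a'/x_i)}\right]^g.$$

Up to normalization this is the kernel of $\mathbf K_0$, so $[\mathbf D,\mathbf K_0]=0$. Conjugation with $(\prod x_i\prod x'_a)^s$ gives $[\mathbf D,\mathbf K_s]=0$ for integer $s$. After division by the eigenvalue of $K_sK_s'$, the matrix elements are rational in $s$ and $z$. The identity therefore continues to the values we need.

It follows that $V^{-1}\mathbf K_sV$ commutes with $D+D'$. Its component along $\theta_I$ removes $|I|$ boxes, so by regularity it vanishes unless $I=\emptyset$. This proves (2.16).

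**Proof of (2.13).** Letting the annihilators in $L_s$ act on $L'_s|0\rangle$ gives

$$L_sL'_s|0\rangle=\mathbf L_s|0\rangle,\qquad \mathbf L_s=\exp\Big(\sqrt g\sum_{m>0}\frac{a_{-m}}m\operatorname{ad}\mathbf p_m\Big)\mathbf K_s.$$

Therefore

$$M_nB(z)=(\operatorname{Tr}\otimes\operatorname{tr})\big(q^{N+N'}\mathbf L^{(1)}_0\mathbf L^{(2)}_\sigma\big)|0\rangle.$$

The sums converge absolutely as in (i), and $\operatorname{tr}$ is cyclic by (2.11). We may thus conjugate the argument with $V$, which commutes with $N+N'$.

By (2.15) and (2.2), $V^{-1}\mathbf p_mV$ never removes boxes in $H_n$. Its part which adds no boxes is $p'_m$ with each $\theta_a$ replaced by $\psi(z_a)\theta_a$. Only this part survives in $\operatorname{Tr}$. Each $\theta_a$ occurs exactly once in $\operatorname{tr}$, so with (2.16)

$$M_nB(z)=\operatorname{Tr}\Big(q^NK_0K_\sigma\prod_a\psi(z_a)\Big)B(z).$$

Since $\prod_a\eta(z_a-\ell)=R_Q(\ell)$, this is (2.13).

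### 2.4 Completeness

We show that *for generic $\sigma$ and all but countably many $q\in(0,1)$, the vectors $B(z)$ of regular solutions span the level $k$ space.* The dimension of that space is the number of pairs of partitions $(\nu^1,\nu^2)$ of total size $k$. We construct one solution for each pair near $q=\infty$, where only the algebraic objects of section 2.2 are used.

#### 2.4.1 Solutions at large twist

To a box $a=(i,j)$ in column $i\ge0$ and row $j\ge0$ assign $\chi_a=1-g+i-gj$ if it lies in $\nu^1$, and this number minus $\sigma$ if it lies in $\nu^2$. Let $n_a$ count the boxes $(i',j')$ of the same diagram with $i'\ge i$ and $j'\ge j$. Set

$$z_a=\chi_a+C_aq^{-n_a}.$$

The factors in (2.11) which become small come from horizontal, vertical and diagonal neighbours, and from the zero of $c$ at a corner $(0,0)$. In each difference of neighbours the deviation of the outer box dominates. We also have

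$$n_a+n_{a+(1,1)}-n_{a+(1,0)}-n_{a+(0,1)}=1,$$

with $n=0$ for absent boxes. So the powers of $q$ cancel, and (2.11) becomes

$$\frac{C_aC_{a+(1,1)}}{C_{a+(1,0)}C_{a+(0,1)}}=\kappa_a+O(1/q),$$

with non-zero constants $\kappa_a$ and $C=1$ for absent boxes. This system is triangular. The implicit function theorem gives a solution analytic in $1/q$ with all $C_a\ne0$.

No regularity condition fails identically on this branch. Indeed, $\chi_a\neq-\sigma$, neighbouring boxes have different $n_a$, and every partial sum of the $\chi_a$ either contains $\sigma$ or has a negative coefficient of $g$.

#### 2.4.2 Linear independence

For polynomials $f,h$ in the $p_m'$ of total degree $k$, put

$$\Lambda_z(f,h)=\operatorname{top}\big(fK'_0hK_0'^{-1}\big).$$

Write $\mathsf x_m$ and $\mathsf y_m$ for the insertion of $p'_m$ into $f$ and $h$. By cyclicity, the two commutators in (2.12) act as

$$\mathsf x_m-\mathsf y_m\qquad\text{and}\qquad\mathsf y_m-q^{-m}\mathsf x_m.\tag{2.17}$$

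For $0<q<1$ this change of variables is invertible. It is therefore enough to show that the forms $\Lambda_z$ are linearly independent. We first do so as $q\to\infty$.

Read a word in (2.10) from right to left as an order of adding boxes. Call a pair of neighbouring boxes *inverted* if the outer one is added first. An inverted horizontal or vertical edge with outer end $b$ contributes a factor of order $q^{-n_b}$. An inverted diagonal from $a$ to $b=a+(1,1)$ contributes a factor of order $q^{n_b}$.

Both paths from $a$ to $b$ then contain an inverted edge. Match the diagonal with such an edge on the path through $a+(1,0)$. These paths share no edges, and each matched product is bounded.

If any edge is inverted, choose one whose midpoint has the least value of $i-j$. It is unmatched, since otherwise the second path of its diagonal would contain an inverted edge with a smaller value. The word then tends to zero. Only standard tableaux survive, with finite non-zero weights.

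The boxes added by $h$ carry factors $c(\chi_a)$, and $c$ vanishes at the corner of $\nu^1$. Hence $\Lambda_z(f,h)\to0$ if $\deg h>|\nu^2|$. For $\deg h=|\nu^2|$ the limit is a non-zero constant times $\varphi_{\nu^1}(f)\varphi_{\nu^2}(h)$, where $\varphi_\nu$ denotes the sum over standard tableaux of the single diagram $\nu$.

By (2.2) and (2.3), the coefficient of $P_\nu$ in $f$, taken in $k$ variables, is the same sum with the product of $\zeta$'s replaced by a product of Pieri coefficients. A common shift of the contents is harmless, since (2.2) is unchanged when a multiple of $N$ is added to $D$. Both products change by the same factor $S$ when two consecutive boxes are exchanged, and such exchanges connect all standard tableaux. So $\varphi_\nu(f)$ is a non-zero multiple of that coefficient.

The limiting matrix of the $\Lambda_z$ is thus block triangular with invertible diagonal blocks.

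Finally, the solutions are algebraic functions of $q$, and we continue them together to $(0,1)$. The determinant of the $\Lambda_z$ vanishes at finitely many $q$ only. Likewise each of the countably many regularity conditions fails at finitely many $q$ only. This proves completeness.

## 3 The Kubo conductance

### 3.1 Removing the regulators

Take $(q,\sigma)$ as in section 2.4. The vectors $q^{-N_1/2}B(z)$ diagonalize all the Hermitian matrices $\hat M_n$. Hence

$$\langle k|\hat M|k\rangle=\sum_\alpha W_\alpha F_{Q_\alpha}(0),\qquad W_\alpha=\big\|\Pi_\alpha|k\rangle\big\|^2,\tag{3.1}$$

where $\Pi_\alpha$ projects orthogonally onto the span of those vectors which have the eigenvalue $F_{Q_\alpha}(0)$. The weights are independent of $\xi$ and sum to one.

As $(q,\sigma)\to(1,0)$, some roots escape to infinity and others may collide with points $\ell_j$. To control these collisions we show that most poles of (1.5) cancel.

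#### 3.1.1 Cancellation of poles

We work to any fixed order in $\xi$. For a regular solution put $\Phi=QF_Q$, so that (1.6) reads

$$Q(t+1)\Phi(t)=Q(t)\Phi(t+1)+\xi\mu(t)Q(t+1-g)\Phi(t+g).\tag{3.2}$$

We claim that $\Phi$ has no poles outside

$$\mathcal P=\{-r-gj,\ -\sigma-r-gj:\ r\in\mathbb Z_{\ge0},\ j\in\mathbb Z_{\ge1}\}.$$

Suppose otherwise, and take such a pole with maximal real part. The complement of $\mathcal P$ contains no pole of $\mu$ and is stable under adding $1$ or $g$. By (3.2), the pole must be at $t=z-1$ for a zero $z$ of $Q$, and this zero is simple.

Use (3.2) at $t=z$ and $t=z-1+g$ to eliminate $\Phi(z)$ and $\Phi(z-1+g)$. The right-hand side of (3.2) at $t=z-1$ becomes

$$\xi\,\Phi(z+g)\left[\mu(z)\frac{Q(z-1)Q(z+1-g)}{Q(z+1)}+\mu(z-1)\frac{Q(z-g)Q(z+g-1)}{Q(z+g)}\right].$$

The bracket vanishes by (2.11), since $\mu(z)=q\,c(z)c(z+\sigma)\mu(z-1)$ and $S(0)=-1$. So there is no such pole.

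Now $\mu$ vanishes at the negative integers, and $Q$ has no integer zeros by regularity. Hence (3.2) gives

$$F_Q(0)=F_Q(-m)\qquad\text{for all integers }m\ge0.\tag{3.3}$$

#### 3.1.2 The limit

Choose a sequence $(q,\sigma)\to(1,0)$ for which (3.1) holds. After passing to a subsequence, the projectors converge and each root either converges or tends to infinity. We may also assume that the real part of each root converges modulo $1$, and that its imaginary part converges or tends to $\pm\infty$. For a given $\alpha$, let $Q_*$ be the monic polynomial formed from the finite limits.

Fix an order $\xi^n$ and an integer $m\ge0$ with $Q_*(-m)\ne0$. The poles $t=z_a-\ell$, with $\ell\in\mathbb Z+g\{0,\dots,n-1\}$, accumulate only on a discrete set. Since $g$ is irrational, $-m$ stays away from $\mathcal P$. So there is a small circle around $-m$ which avoids that discrete set and eventually encloses neither a zero of $Q$ nor a point of $\mathcal P$.

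On this circle the factors $\eta(z_a-\ell_j-t)$ are uniformly bounded, and those of the escaping roots tend to one. By dominated convergence, the $\xi^n$ coefficient of $F_Q$ tends uniformly to that of $F_{Q_*}$. By section 3.1.1 it is analytic inside the circle. Cauchy's formula and (3.3) then give

$$F_Q(0)\longrightarrow F_{Q_*}(-m)\tag{3.4}$$

at every order in $\xi$. In particular, any singularity of $F_{Q_*}$ at $-m$ is removable.

By (i), the left-hand side of (3.1) tends to $\langle k|M|k\rangle$ at the physical point. Each limit (3.4) is an eigenvalue of $M$ on a vector independent of $\xi$, so it is entire in $\xi$. Together with (2.7) this proves (1.7).

It remains to count the terms. The operator (2.6) involves only the $b_m$. It is even under $b\to-b$, because the gas is symmetric under $x\leftrightarrow y$. Thus $|k\rangle$ lies in the invariant subspace spanned by the level $k$ monomials with an odd number of factors $b_{-m}$. After merging equal eigenvalues and dropping zero weights, the number of terms is at most the dimension of this subspace. This completes the proof of the theorem.

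### 3.2 Examples

Put $d=1-g$. At $q=1$ the two operations (2.17) are opposite, so that

$$B(z)=\operatorname{top}\Big(\Big[\exp\Big(\sqrt{2g}\sum_{m>0}\frac{b_{-m}}m\operatorname{ad}p_m'\Big)K_0'\Big]K_0'^{-1}\Big)|0\rangle.\tag{3.5}$$

#### 3.2.1 The first two Matsubara frequencies

For $k=1$ the root $z=d/2$ is regular at $(q,\sigma)=(1,0)$, and $B\propto|1\rangle$. Hence $Q(t)=t-d/2$.

For $k=2$ a collision occurs, so we keep $\sigma$ small and generic at $q=1$. With $z_{1,2}=(d-\sigma)/2\mp u$, both equations (2.11) reduce to

$$\frac{(2u-d)^2-\sigma^2}{(2u+d)^2-\sigma^2}=S(2u).$$

This has a solution $u=d/2+O(\sigma^2)$, regular for all but countably many small $\sigma$. Write $c_a=c(z_a)$ and $S=S(2u)$. Up to normalization, (3.5) is

$$\sqrt{g/2}\,(z_1-z_2)(1-S)(1-c_1c_2)\,b_{-2}|0\rangle+g\big[(1+c_1c_2)(1+S)-2(c_2+c_1S)\big]b_{-1}^2|0\rangle.$$

As $\sigma\to0$ we have $S=O(\sigma^2)$, $c_1=O(1/\sigma)$, $c_2=O(\sigma)$ and $c_1c_2\to-1$. The vector therefore tends to a non-zero multiple of $|2\rangle$, and (3.4) applies with $Q_*(t)=t(t-d)$.

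In both cases $R_Q(t)=h_k(t+g)/h_k(t)$, with $h_k$ given below. Since $w^2R_Q$ vanishes at the negative integers, $F_Q(-m)=F_Q(0)$. Setting $E_k=h_kF_Q$ and using $h_k(0)=-1$, we find for $k=1,2$

$$G(i\omega_k)=\frac g{4\pi}\left(1-\frac{E_k(0)}{F_1(0)}\right),\qquad h_k(t)=\frac{2t-kd}{2t+kd},\tag{3.6}$$

$$E_k(t)=\frac{h_k(t)}{h_k(t+1)}E_k(t+1)+\xi\,w(t)^2E_k(t+g),\qquad E_k(+\infty)=1.\tag{3.7}$$

The coefficients of (3.7) have no poles for $t\ge0$. By continuity, (3.6) holds for all $0<g<1/2$, rational or not. At $\xi=0$ we have $E_k=h_k$ and recover the clean value $g/2\pi$.

#### 3.2.2 The third Matsubara frequency

This is the first case with two terms. For the roots $d/2$ and $d/2\pm\sqrt U$ at $(q,\sigma)=(1,0)$, equations (2.11) are solved by

$$8U^2-(8d^2+g)U+g(3d^2-g)=0,$$

that is

$$U_\pm=\frac{8d^2+g\pm\delta}{16},\qquad\delta=\sqrt{(8d^2-5g)^2+8g^2}.\tag{3.8}$$

Both solutions are regular for transcendental $g$, and other values follow by continuity.

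We rescale $\zeta(u)$ by the even factor $u^2-d^2$ and sum over the six words in (2.10). In (3.5), the term $\operatorname{ad}p_3'$ then gives $12g^2d^2(3U-1+gd)$. The term $(\operatorname{ad}p_1')^3$ gives this value times $-(3U+g-3d^2)/(2gU)$, and the mixed term gives zero. Thus

$$B\ \propto\ |3\rangle-\frac{3U+g-3d^2}{\sqrt2\,U}\,|111\rangle,\qquad|111\rangle=\frac{b_{-1}^3|0\rangle}{\sqrt6}.\tag{3.9}$$

Normalizing the two vectors, we obtain

$$G(i\omega_3)=\frac g{4\pi}\left(1+\sum_\pm\frac12\Big(1\pm\frac{8d^2-5g}\delta\Big)\frac{F_{Q_\pm}(0)}{F_1(0)}\right),\qquad Q_\pm(t)=\Big(t-\frac d2\Big)\Big[\Big(t-\frac d2\Big)^2-U_\pm\Big].\tag{3.10}$$

There is a check which does not use the Bethe equations. For one pair of charges, $[(x/y)^j]_1/[1]_1=(g)_j/(1-g)_j$ in Pochhammer notation. Inserting these moments into (2.6) shows that, in the basis $|3\rangle,|111\rangle$, the matrix $M_1$ is a linear combination of the identity and

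$$\begin{pmatrix}0&-\sqrt2\,g\\-\sqrt2\,g&5g-8d^2\end{pmatrix}.$$

The eigenvectors of this matrix are exactly (3.9).

Two questions remain open. The values (1.7) determine the conductance at real frequencies uniquely [15], but we have not carried out this continuation explicitly. We have also not treated $g\ge1/2$, where the integrals (1.2) need renormalization.
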